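\documentclass[aip,graphicx]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Drift bifurcation of a chemically reacting droplet under full convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a spherical droplet driven by the Marangoni effect of a chemical
which it produces, and keep the convection of the chemical without
approximation. The drift threshold is obtained in closed form and is proved to
be the exact stability limit of the translational mode. When the product raises
the interfacial tension, a droplet larger than $3.17$ reaction-diffusion lengths
has no translational instability at any Marangoni strength, in contrast to the
theory without convection. When the product lowers the tension, an oscillatory
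instability appears. For radii up to one reaction-diffusion length, we derive
the cubic equation of motion with its exact coefficients and prove that the
drift is the first instability and is supercritical.
\end{abstract}

\maketitle

\section{Introduction}

An isotropic droplet can swim by breaking the symmetry of its own chemical field,
as several experiments have shown \cite{Thutupalli,Izri,Review}. The theory goes
back to drops with a surface reaction \cite{Ryazantsev} or an internal heat
source \cite{Rednikov}. Thresholds and amplitude equations have been obtained
for a reactive surfactant layer \cite{YNSK} and for particles and drops which
emit a solute into the outer fluid \cite{MLB,Morozov}. Weak absorption in the
bulk has been included for a particle by an adjoint method \cite{Schnitzer}.

Yabunaka, Ohta and Yoshinaga \cite{YOY} introduced a model in which a chemical
is produced inside a droplet of radius $R$, diffuses in both fluids, and decays
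over a length $1/\beta$. They derived the equation
$m\dot{\vec u}=(\tau-1)\vec u-g|\vec u|^2\vec u$ for the migration velocity by
dropping the convection of the chemical. The coefficients were found numerically
to be positive, and larger droplets were predicted to move more easily. However,
the omitted term is of the same order as those retained. Its contribution to
$\tau$ was written as an integral in Ref.~\onlinecite{YOY}, but was evaluated
only for $\beta R\to0$, and its contribution to $g$ was left open. Later theories
of deformation \cite{Yoshinaga} and collision \cite{YY} also assume that
convection causes no qualitative change. It has been included in simulations
\cite{YY,Fadda}, and those of Ref.~\onlinecite{YY} supported the assumption.

In this paper we solve the problem with the convective term. We show that the
assumption is correct for $\beta R\le1$ and fails for larger droplets. The
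coefficient $\tau$ changes sign at $\beta R\approx3.17$, and beyond this radius
the instability predicted in Ref.~\onlinecite{YOY} does not exist.

Section \ref{model} gives the model. The threshold and the equation of motion
are obtained in section \ref{motion}, where the results are stated as (i)--(iv),
and they are discussed in section \ref{discussion}. The integrals are evaluated
in Appendix \ref{integrals}. Oscillatory translation is excluded in Appendix
\ref{oscillation}, the higher modes are treated in Appendix \ref{higher}, and
the sign of $g$ is determined in Appendix \ref{cubic}. All decimals are values
of explicit formulas; no simulation is used.

\section{Model and Marangoni flow}
\label{model}

We use the sharp interface model of Ref.~\onlinecite{YOY}. The chemical is
produced at the rate $A$ in the droplet. It has the diffusion constant $D$ and
the decay rate $\gamma=D\beta^2$ in both fluids, whose viscosity is $\eta_0$.
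The interfacial tension is $\sigma_0+\sigma_1c$, and the droplet is taken to be
spherical. We measure length, time and concentration in units of $R$, $R^2/D$
and $AR^2/D$. In the frame of the droplet,
\begin{equation}
\partial_tc+\vec v\cdot\vec\nabla c=\nabla^2c-k^2c+\theta(1-r),
\label{eqc}
\end{equation}
where $\theta$ is the step function and $c\to0$ at infinity. The parameters are
\begin{equation}
k=\beta R>0,\qquad \M=\frac{2\sigma_1AR^3}{15\eta_0D^2}.
\end{equation}
In the notation of Ref.~\onlinecite{YOY}, $k=\hat R$ and $\M=k^3/\tau_c$.

The force-free Stokes flow is known (see Ref.~\onlinecite{YY}, section 2). A
component $c_lY_l$ of $c$ on $r=1$, where $Y_l$ is a spherical harmonic of degree
$l\ge1$, generates the flow $\mu_l\M c_l\vec V_l$ with
\begin{equation}
\vec V_l=W_lY_l\,\vec e_r+T_l\,r\vec\nabla Y_l,\qquad
T_l=\frac{(r^2W_l)'}{l(l+1)r}.
\end{equation}
Here $\mu_1=1$, $\mu_l=15l(l+1)/[8(2l+1)]$ for $l\ge2$, and
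\begin{equation}
W_1=\begin{cases}\frac32(r^2-1)&(r<1)\\ 1-r^{-3}&(r>1),\end{cases}\qquad
W_{l\ge2}=\begin{cases}r^{l+1}-r^{l-1}&(r<1)\\ r^{-l}-r^{-l-2}&(r>1).\end{cases}
\end{equation}
The component $c_1P_1$, where $P_l$ is the Legendre polynomial about the $z$
axis, gives the migration velocity
\begin{equation}
\vec u=-\M c_1\vec e_z .
\label{u}
\end{equation}
We write $W=W_1$ and $T=T_1=W+rW'/2$. The approximation of
Ref.~\onlinecite{YOY} amounts to $\vec v=-\vec u$, that is, $W=T=1$ and no flow
with $l\ge2$.

Let $(f_1,f_2)=\int_0^\infty f_1f_2r^2dr$, let $\nabla_l^2$ be the radial
Laplacian of degree $l$, and put $L_l=-\nabla_l^2+k^2$. With the modified
spherical Bessel functions $i_l$ and $k_l$, we define
$\varphi_l(r;q)=i_l(qr)/i_l(q)$ for $r<1$ and $k_l(qr)/k_l(q)$ for $r>1$. Then
$(-\nabla_l^2+q^2)\varphi_l=N_l(q)\delta(r-1)$, where
\begin{equation}
N_l(q)=\int_0^\infty\left[r^2|\varphi_l'|^2
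+\left(l(l+1)+q^2r^2\right)|\varphi_l|^2\right]dr .
\label{Nl}
\end{equation}
An omitted argument means $q=k$, and we abbreviate $\varphi=\varphi_1(r;k)$ and
$N=N_1(k)$. The motionless solution $c_0(r)$ obeys $L_1c_0'=-\delta(r-1)$, so
that $c_0'=-\varphi/N$.

\section{Equation of motion with the convective term}
\label{motion}

A perturbation $e^{st}\hat c(r)Y_l$ of the motionless state satisfies
$(L_l+s)\hat c=\mu_l\M\hat c(1)W_l\varphi/N$. Hence $s$ is an eigenvalue in
$\re s>-k^2$ if and only if
\begin{equation}
1=\mu_l\M F_l(s),\qquad
F_l(s)=\frac{(\varphi_l(\cdot\,;q),W_l\varphi)}{N\,N_l(q)},\qquad q=\sqrt{k^2+s}.
\label{disp}
\end{equation}
We call a mode stable if it has no root with $\re s\ge0$. The mode $l=0$ drives
no flow and always decays. For the translational mode $l=1$, we separate the
outer and inner fluids as
\begin{equation}
\frac3{X(k,q)}=\int_1^\infty W\varphi\,\varphi_1(r;q)r^2dr,\qquad
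\frac3{Y(k,q)}=\int_0^1|W|\varphi\,\varphi_1(r;q)r^2dr .
\label{XY}
\end{equation}
Equation (\ref{disp}) then reads
\begin{equation}
N_1(q)=\M'\left(\frac1X-\frac1Y\right),\qquad \M'=\frac{3\M}N .
\label{disp1}
\end{equation}

Expanding $\M F_1(s)=\tau-ms+O(s^2)$ defines $\tau$ and $m$. We denote $F_1(0)$
by $F(k)$. Since $F_1$ is symmetric in $k$ and $q$, its $q$ derivative at $q=k$
is $F'(k)/2$. The integrals of Appendix \ref{integrals} therefore give
\begin{equation}
\tau=\M F(k),\qquad m=-\frac{\M F'(k)}{4k},\qquad
F(k)=\frac{3\left[k\,h(k)^2-(1+k)^2B(k)\right]}{16k^7},
\label{tau}
\end{equation}
where
\begin{gather}
h(k)=k-1+(k+1)e^{-2k},\qquad B(k)=k-\tfrac52+Z(k),\nonumber\\
Z(k)=\left(\tfrac83k^3+8k\right)e^{-2k}+\left(k+\tfrac52\right)e^{-4k}.
\label{hB}
\end{gather}

To find the signs, we write Eq.~(\ref{tau}) as a Laplace transform, which is
checked by integrating the polynomials:
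\begin{equation}
F(k)=\frac1{1536}\int_0^4\varpi(\zeta)e^{-k\zeta}d\zeta,\qquad
\varpi=\begin{cases}\zeta^4(\zeta^2+12\zeta-18)&(\zeta<2)\\
(4-\zeta)^4(\zeta^2+4\zeta-2)&(\zeta>2).\end{cases}
\end{equation}
The kernel is negative for $\zeta<\zeta_0=3\sqrt6-6$ and positive for
$\zeta>\zeta_0$. Thus $e^{k\zeta_0}F$ and $-e^{k\zeta_0}F'$ are strictly
decreasing, and both are negative for large $k$. They start from $F(0)=31/420$
and $-F'(0)=1/6$, which reproduce the small radius limits of $\tau$ and $m$ in
Ref.~\onlinecite{YOY}. The bracket in Eq.~(\ref{tau}) is $0.015$ at $k=3.16$ and
$-0.006$ at $k=3.17$. Likewise $16k^8F'/3$ is $-1.3$ at $k=3.9$ and $0.2$ at
$k=4$. This proves the first result.

\medskip\noindent
(i) {\it The function $F$ is positive for $k<k_*$ and negative for $k>k_*$, where
$3.16<k_*<3.17$. The function $-F'$ is positive for $k<k_{**}$ and negative for
$k>k_{**}$, where $3.9<k_{**}<4$.}
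\medskip

The expansion in $s$ does not settle stability, because roots might cross the
imaginary axis at a finite frequency. We prove in Appendix \ref{oscillation} that
Eq.~(\ref{disp1}) has no root $s=i\omega\ne0$ when $\M>0$ and $\tau\le1$. The
function $F_1(s)$ is analytic in $\re s\ge0$ and vanishes at infinity. So the
number of roots in $\re s>0$, which is zero for small $\M$, remains zero as long
as $\tau\le1$. For $\tau>1$, the function $\M F_1(s)-1$ changes sign on the
positive real axis. We obtain the following criterion.

\medskip\noindent
(ii) {\it Let $\sigma_1A>0$. If $k<k_*$, the translational mode is stable for
$\M<\M_c=1/F(k)$ and unstable for $\M>\M_c$. If $k\ge k_*$, it is stable for
every $\M$.}
\medskip

Next let $\sigma_1A<0$, a case left open in Ref.~\onlinecite{YOY}. For
$k<k_{**}$ there is a real $s_1>0$ with $F_1(s_1)<\min(F(k),0)$. For $k\le k_*$
this holds because $F_1(s)<0$ at large $s$ (Appendix \ref{integrals}), and for
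$k_*<k<k_{**}$ because $F<0$ and $F'<0$. The mode is unstable at
$\M=1/F_1(s_1)$, while $s=0$ is not a root for any $\M$ between this value and
zero. The same counting of roots yields the next result.

\medskip\noindent
(iii) {\it Let $\sigma_1A<0$ and $k<k_{**}$. The translational mode becomes
unstable at a finite $|\M|$, and the first roots to reach the imaginary axis have
nonzero frequency.}
\medskip

We now calculate the nonlinear term for $\M>0$. For steady motion along the $z$
axis, we expand
\[
c=c_0+uc^{(1)}+u^2c^{(2)}+u^3c^{(3)}+\cdots,\qquad
\vec v=-u\vec V_1+u^2K\vec V_2+\cdots
\]
with $Y_l=P_l$. With $L=-\nabla^2+k^2$, Eq.~(\ref{eqc}) gives
\begin{gather*}
Lc^{(1)}=\vec V_1\cdot\vec\nabla c_0,\qquad
Lc^{(2)}=\vec V_1\cdot\vec\nabla c^{(1)}-K\vec V_2\cdot\vec\nabla c_0,\\
Lc^{(3)}=\vec V_1\cdot\vec\nabla c^{(2)}-K\vec V_2\cdot\vec\nabla c^{(1)}
+(\text{terms with }l=3).
\end{gather*}
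For any radial function $f$, put $\A f=Wf'-Tf/r$. Then
\begin{align*}
\vec V_1\cdot\vec\nabla(fP_1)&=\frac{(r^2Wf)'}{3r^2}+\frac23(\A f)P_2,\\
\vec V_2\cdot\vec\nabla(fP_1)&=\frac25\left(W_2f'+\frac{3T_2f}r\right)P_1
+(\text{terms with }l=3).
\end{align*}
From now on $f=L_1^{-1}(W\varphi)$ and $\chi=L_2^{-1}(\A\varphi)$, so that
$c^{(1)}=-fP_1/N$. The amplitude $K$ is $\mu_2\M_c$ times the $P_2$ coefficient
of $c^{(2)}$ at $r=1$. Solving this condition, we have
\begin{equation}
K=\frac{2(\varphi_2,\A f)}{3NN_2\left[F_2(0)-\frac49F(k)\right]},
\label{K}
\end{equation}
provided that the denominator is not zero. The $P_1$ coefficient of $c^{(3)}$ at
$r=1$ is $(3/4\pi N)\int\varphi P_1Lc^{(3)}d^3r$. We integrate the term
$\vec V_1\cdot\vec\nabla c^{(2)}$ by parts, and in its isotropic part use that
$L^{-1}$ commutes with the divergence. Equation (\ref{u}) becomes
$\tau-1=gu^2+\cdots$ with
\begin{gather}
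g=\frac{\M_c}{N^2}\left(\frac13\Gamma_0+\frac4{15}\Gamma_2+\frac K5\Gamma_v\right),
\label{g}\\
\Gamma_0=(Wf,W\varphi-k^2f),\qquad \Gamma_2=(\chi,\A f),\qquad
\Gamma_v=(W_2,\varphi f'-\varphi'f-2\varphi\chi).\nonumber
\end{gather}
The last term is the feedback of the $l=2$ flow, which has no counterpart in the
theory without convection.

For $k\le1$ the expansion can be justified. Equation (\ref{eqc}) for $c-c_0$ is a
semilinear parabolic equation in $L^2(\mathbb R^3)$. The Stokes energy estimate
bounds $\vec u$, and $\vec v+\vec u$ in $L^6$, by the $H^{1/2}$ norm of $c$ on
the sphere. The quadratic term is therefore bounded from $H^{3/2}$ to $L^2$, and
the linear term $\vec v\cdot\vec\nabla c_0$ is compact. So the linearization is
sectorial, and its spectrum in $\re s>-k^2$ consists of isolated roots of
Eq.~(\ref{disp}). At $\M=\M_c$ all modes $l\ge2$ are stable by Appendix
\ref{higher}. The only spectrum in $\re s\ge0$ is then $s=0$. It is simple for
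each of the three harmonics with $l=1$, because $m>0$.

Under these conditions the center manifold theorem \cite{Henry,Haragus} provides,
for $\M$ near $\M_c$, a locally attracting invariant manifold of dimension three.
This manifold respects the $O(3)$ symmetry and contains all small steady states.
We may use $\vec u$ as its coordinate. By symmetry, $\dot{\vec u}$ is $\vec u$
times a function of $|\vec u|^2$ and $\M$. The leading coefficients of this
function are fixed by the eigenvalue $s\simeq(\tau-1)/m$ and by the steady
expansion above. Together with Appendix \ref{cubic}, this proves the last result.

\medskip\noindent
(iv) {\it Let $\sigma_1A>0$ and $k\le1$. The drift at $\M_c$ is the first
instability of the motionless state. Near it,
\begin{equation}
m\dot{\vec u}=(\tau-1)\vec u-g|\vec u|^2\vec u
+O\!\left(|\vec u|\,(|\tau-1|+|\vec u|^2)^2\right),
\end{equation}
where the coefficients (\ref{tau}) and (\ref{g}) are all positive. The moving
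states bifurcate supercritically and are asymptotically stable up to their
direction.}

\section{Discussion}
\label{discussion}

We have determined the onset of migration without dropping the convective term.
The origin of the critical radius is seen in $F=(\varphi,W\varphi)/N^2$. The outer
flow brings fresh fluid to the front of the droplet and promotes the motion. The
inner circulation carries the product from the center to the front and opposes
it. Setting $W=1$ gives the inner part the wrong sign. For a small droplet the
outer part dominates, so that the error is only quantitative, although the true
threshold at $k=1$ is already about five times higher.

For a large droplet, $\varphi$ is confined to thin layers on both sides of the
interface and the two parts cancel at the leading order. A competition of this
kind is known for a flat interface from the work of Sternling and Scriven
\cite{Sternling}. Here the remainder is $F\simeq-9/(32k^5)$, whereas $W=1$ gives
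$+1/(4k^3)$. An upper critical radius was also found for a reactive surfactant
layer \cite{YNSK}. That radius grows with the Marangoni strength, while $k_*$ is
a pure number.

The profile $W_1$ does not depend on the viscosity ratio. Results (i)--(iii)
therefore hold for any inner and outer viscosities $\eta_i$ and $\eta_o$, if
$5\eta_0$ is replaced by $2\eta_o+3\eta_i$. They do rely on the equality of $D$
and of $\gamma$ in the two fluids.

Results (ii) and (iii) concern small translational perturbations. They exclude
neither convection with $l\ge2$ around a resting droplet nor moving states of
finite amplitude. In fact, at $k=3$ the mode $l=2$ is unstable before the drift
sets in (Appendix \ref{higher}), so that (iv) cannot be extended to all $k<k_*$.
We have not determined the largest radius for which (iv) holds, or the nonlinear
fate of the oscillation in (iii).

\appendix

\section{Evaluation of the integrals}
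\label{integrals}

We put $p=q+k$ and $d=q-k$, so that $s=pd$. Let $j_n$ be the positive zeros of
the spherical Bessel function of order one, for which $j_n^2>20$. We have
\begin{gather}
a(q)\equiv\frac{q\,i_2(q)}{i_1(q)}=\sum_n\frac{2q^2}{q^2+j_n^2}
=q-2+\frac1{q-1}+\rho(q),\qquad \rho(q)=-\frac{2q^3e^{-2q}}{(q-1)h(q)},
\label{a}\\
N_1(q)=2+q+\frac1{1+q}+a(q)=\frac{2q^3}{(1+q)h(q)},
\label{N1}
\end{gather}
and $\sum2/j_n^2=1/5$. We also use the constants
\[
a=a(k)\le\frac{k^2}5,\qquad \alpha=5+2a,\qquad \epsilon=a-k+2,\qquad
\vartheta=1-(k-1)\epsilon=\frac{ke^{-k}}{i_1(k)}.
\]
Here $\alpha$ increases and $\vartheta$ decreases with $k$. The constant
$\epsilon$ is the mean of the increasing function $\zeta/(2-\zeta)$ with the
weight $\zeta(2-\zeta)e^{-k\zeta}$ on $(0,2)$. Hence it is positive and decreases
from the value $2$ at $k=0$.

For $r>1$, $\varphi_1(r;q)=(1+qr)e^{-q(r-1)}/[(1+q)r^2]$. Let
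$\E_n(p)=\int_1^\infty e^{-p(r-1)}r^{-n}dr$. The recurrence
$n\E_{n+1}=1-p\E_n$ reduces the outer integral (\ref{XY}) to
\[
\frac1X=\frac{1-d^2\E_4(p)/p}{4(1+k)(1+q)}.
\]
The continued fraction of the exponential integral (Ref.~\onlinecite{AS},
formula 5.1.22), valid for $\re p>0$, states that
\begin{equation}
\frac1{\E_4}=p+\xi,\qquad \xi=\frac4{1+1/\upsilon},\qquad
\upsilon=p+\frac5{1+}\,\frac2{p+}\,\frac6{1+}\,\frac3{p+}\cdots .
\label{CF}
\end{equation}
With $b=4+(4-\xi)p=4+4p/(\upsilon+1)$, we obtain
\begin{equation}
X=(p+2)^2+\frac{b\,d^2}{4kq+\xi p}.
\label{X}
\end{equation}

For $r<1$, we have $L_1[(1-r^2)\varphi]=6\varphi+4r\varphi'$ and
$L_1^2[(1-r^2)\varphi]=-8k^2\varphi$. Therefore
$(s^{-1}-s^{-2}L_1+s^{-3}L_1^2)(1-r^2)\varphi$ is mapped to $(1-r^2)\varphi$ by
$L_1+s$. Green's identity gives
\begin{equation}
\frac1Y=\frac1s+\frac{2(k^2-3a-a^2)}{s^2}
-\left(\frac\alpha{s^2}+\frac{4k^2}{s^3}\right)[a(q)-a]
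=\sum_n\frac{\nu_n}{q^2+j_n^2}.
\label{Y}
\end{equation}
The last form is the expansion of Eq.~(\ref{XY}) in the Dirichlet eigenfunctions
of the ball. Its residues are read from Eq.~(\ref{a}) as
$\nu_n=2j_n^2[\alpha(k^2+j_n^2)-4k^2]/(k^2+j_n^2)^3>0$. At $q=k$, Eq.~(\ref{X})
and a direct integration for $Y$ give
\begin{equation}
X(k,k)=4(1+k)^2,\qquad Y(k,k)=\frac{4kh(k)^2}{B(k)}\ge35,
\label{diag}
\end{equation}
where the inequality follows from $\varphi\le r$. Equations (\ref{N1}) and
(\ref{diag}) yield Eq.~(\ref{tau}).

We also need $\Theta=p^3(1/Y-1/X)$. Substituting Eq.~(\ref{a}) into
Eq.~(\ref{Y}) and using Eq.~(\ref{X}), we find $\Theta=\Theta_i+\Theta_o$ with
\begin{align}
\Theta_i=\frac{p^3}Y-p&=-1-2\epsilon-\frac{\epsilon(2k+1)}{q-1}
+\vartheta\frac{(4q-2k-5)s-4k^2}{(q-1)d^3}-\rho(q)\frac{\alpha s+4k^2}{d^3},
\label{Ti}\\
\Theta_o=p-\frac{p^3}X&=4-\frac{12}{p+2}+\frac8{(p+2)^2}
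+\frac{b\,s^2}{4(1+k)(1+q)(p+\xi)(p+2)^2}.
\label{To}
\end{align}
As $s\to+\infty$, we have $b\to8$ and $\Theta\to3-2\epsilon+2/(1+k)$. This is
positive, since $\epsilon<2$ for $k<1$ and $\epsilon<1.2$ for $k\ge1$. Hence
$F_1(s)<0$ at large $s$.

\section{Absence of oscillatory translation}
\label{oscillation}

Suppose that $\M>0$ and that $s=i\omega$ with $\omega>0$ solves
Eq.~(\ref{disp1}). We show that this is impossible for $k>3/2$, and that it
implies $\tau>1$ for $k\le3/2$.

Write $q=x+iy$ and $\delta=x-k$. Then
\[
x^2-y^2=k^2,\qquad \omega=2xy,\qquad |d|^2=2x\delta,\qquad
0<\arg p<\arg q<\frac\pi4<\arg d<\frac\pi2 .
\]
The sector $0\le\arg z\le\arg p$ is preserved by addition and by the maps
$z\mapsto n/(1+n'/z)$ with $n,n'>0$. By Eq.~(\ref{CF}) it contains $\upsilon$,
$\xi$ and $b$. Thus $\arg p\le\arg(4kq+\xi p)\le2\arg q$, and the last term of
Eq.~(\ref{X}) has its argument in $[0,\pi]$. Consequently
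\begin{equation}
\im X\ge2y(x+k+2).
\label{ImX}
\end{equation}
By Eq.~(\ref{Nl}), $N_1(q)$ lies in the open first quadrant. For $x\ge7/2$,
Eq.~(\ref{a}) and $|q|\le\sqrt2x$ give
\begin{equation}
|q-1|^2|\rho(q)|\le5.7x^3e^{-2x}.
\label{rho}
\end{equation}
We divide the frequencies at $x=x_1$, where $x_1=7/2$ for $k\le3/2$, $x_1=4$ for
$3/2<k\le3.16$, and $x_1=k+1$ for $k>3.16$.

\subsection{Low frequencies, $x\le x_1$}

Since $\nu_n>0$ in Eq.~(\ref{Y}), the reciprocal has the form
$Y=C+C_0q^2+\sum C_nq^2/(q^2+\lambda_n)$ with nonnegative constants. So $Y$ is
concave in real $q^2$, and $\im Y\le\omega Y_s$, where
$Y_s=\partial Y/\partial s$ at $s=0$. We claim that
\begin{equation}
Y_s<1+\frac{k+2}{x_1}.
\label{Ys}
\end{equation}

By concavity, $Y_s$ is at most the derivative at $q=0$. There we use
$\varphi_1=r[1-q^2(1-r^2)/10+\cdots]$ and
$\int_0^1(1-r^2)^ni_1(kr)r^3dr=2^nn!\,i_{n+2}(k)/k^{n+1}$ to obtain
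\[
Y_s\le\frac{2k\,i_1i_4}{5i_3^2}\le\frac{14}9+\frac{28k^2}{405}.
\]
The second step follows from $i_4/i_3\le k/9$ and
$k^2i_1/i_3=35+k^2+5ki_4/i_3$. This proves Eq.~(\ref{Ys}) for $k\le3.16$.

For $k>3.16$, symmetry gives $4kY_s=dY(k,k)/dk$, and it suffices to bound this
derivative by $8k+3$. Put $Y_0=4k(k-1)^2/B$. The inequality $Y_0'\le8k+3$ is
equivalent to
\[
\left[k^2-5k+\tfrac{115}4\right]+\left[(4k^2-18k-19)Z+(8k+3)Z^2\right]
+4k(k-1)^2Z'\ge0 .
\]
The first bracket exceeds $22.93$. Since $0<Z<0.197$, the second is at least
$-36Z+28Z^2>-6.01$. Equation (\ref{hB}) gives
$0<-Z'\le\frac{16}3k^2(k-\frac12)e^{-2k}$, so that
\[
4k(k-1)^2|Z'|\le\tfrac{64}3\left(k-\tfrac5{12}\right)^6e^{-2k}
\le\tfrac{64}3\,3^6e^{-41/6}<16.8 .
\]
Hence $Y_0'\le8k+3$. The difference $Y(k,k)-Y_0$ is positive and decreasing,
because $B'>0$ and its logarithmic derivative is therefore below
$1/k+2/(k-1)-2<0$. This completes the proof of Eq.~(\ref{Ys}).

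Equations (\ref{ImX}) and (\ref{Ys}) give $\im X>\im Y$. Writing
Eq.~(\ref{disp1}) as $N_1XY=\M'(Y-X)$, we conclude that $\im(N_1XY)<0$.

On the other hand, $1/Y$ lies in the fourth quadrant, so that
$1/X=1/Y+N_1/\M'$ implies $0<\arg X\le\arg Y$. By Eq.~(\ref{Y}),
$\tan\arg Y\le\omega/(k^2+20)$. If $x\le4$, then $\omega\le32$ and
$\arg Y<\pi/3$. In this case Eq.~(\ref{N1}) gives $\re N_1\ge x+2.1$ and
$\im N_1\le x+2x^2/5$, so that $\arg N_1<\pi/3$ as well. If $k>3.16$, then
\[
\omega\le2(k+1)\sqrt{2k+1}\le\tfrac14(k+1)(2k+17)<k^2+20
\]
and $\arg Y<\pi/4$. In both cases $0<\arg(N_1XY)<\pi$, which is a contradiction.

\subsection{High frequencies, $k\le3/2$}

Here $x>7/2$ and $y>\sqrt{10}$. Equations (\ref{a}), (\ref{N1}) and (\ref{rho})
give
\[
\im N_1\ge2y-\frac1{2(x+1)}-\frac1{2(x-1)}-|\rho|>5.9 .
\]
We have $\im(1/X)<0$, and Eq.~(\ref{Y}) gives
$-\im(1/Y)\le1/[2Y(k,k)]\le1/70$. The imaginary part of Eq.~(\ref{disp1})
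therefore requires $\M'>413$. Since $N\le4.35$, Eq.~(\ref{diag}) yields
$\tau>413\,(1/25-1/35)/4.35>1$.

\subsection{High frequencies, $k>3/2$}

Now $x>4$, and $\re N_1-\im N_1\ge2(x-y)-\sqrt2|\rho|\ge k^2/x-\sqrt2|\rho|>0$.
Hence $0<\arg(p^3N_1)<\pi$. Equation (\ref{disp1}) reads $p^3N_1=-\M'\Theta$, so
that a contradiction follows if $\im\Theta>0$.

The last term of Eq.~(\ref{To}) has a nonnegative imaginary part. Indeed $s^2<0$,
and the argument of $(1+q)(p+\xi)(p+2)^2/b$ lies in $[0,\pi]$ because
$\arg(1+q)\ge\arg p$. Since $|p+2|>8$, the other terms give
$\im\Theta_o\ge10y/|p+2|^2$. We bound the last two terms of Eq.~(\ref{Ti}) by
their moduli. For this we use $\omega/y=|d|^2/\delta$ and
$|4q-2k-5|\le4|d|+(2k-5)_+$, where $(\cdot)_+$ is the positive part. The result
is $|q-1|^2\im\Theta/y\ge S_+-S_-$ with
\begin{align*}
S_+&=\epsilon(2k+1)+\frac{10|q-1|^2}{|p+2|^2},\\
S_-&=\vartheta\,\frac{|q-1|}\delta\left[4+\frac{(2k-5)_++4k^2/\omega}{|d|}\right]
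+5.7x^3e^{-2x}\,\frac{\alpha+4k^2/\omega}{\delta|d|}.
\end{align*}
Note that $|q-1|^2=(k-1+\delta)^2+\delta(2k+\delta)$ and
$|p+2|^2=2x^2+2(k+2)x+4k+4$. At fixed $k$, $S_+$ increases and $S_-$ decreases
with $x$. It is thus enough to compare them at $x=x_1$.

At $x=4$ we have $|q-1|^2=25-k^2$, $|p+2|^2=52+12k$, $|d|^2=8(4-k)$ and
$\omega=8\sqrt{16-k^2}$. Every factor is monotonic in $k$. Taking each at its
unfavorable end of an interval, we obtain
\[
\begin{array}{c|ccc|cc}
k&\ \vartheta\le\ &\ \epsilon\ge\ &\ \alpha\le\ &\ S_+\ge\ &\ S_-\le\ \\ \hline
{[1.5,\,2]}&0.539&0.722&6.45&5.6&5.3\\
{[2,\,2.5]}&0.278&0.574&7.15&5.1&3.7\\
{[2.5,\,3.16]}&0.139&0.438&8.20&4.2&4.0
\end{array}
\]
For $k>3.16$ and $x=k+1$, we have $\vartheta<0.0525$, $|q-1|=k+1$, $|d|>2.8$,
$4k^2/\omega<k$ and $\alpha<2k+2$. Hence $S_+>2(1-\vartheta)>1.89$, while
\[
S_-\le\vartheta(k+1)\left(4+\frac{3k-5}{2.8}\right)
+5.7(k+1)^3e^{-2k-2}\,\frac{3k+2}{2.8}<1.7 .
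\]
The middle expression decreases with $k$, as $\vartheta e^k$ does, and has been
evaluated at $k=3.16$. Thus $\im\Theta>0$ in all cases.

\section{Stability of the higher modes}
\label{higher}

Let $k\le1$ and $w=1+k$. Then $3\le N\le3.7$. Moreover $0.9r\le\varphi\le r$ for
$r<1$, and $\varphi\le r^{-2}$ for $r>1$. By Eq.~(\ref{diag}), the value
$f_I=f(1)=NF$ satisfies
\begin{equation}
0.027<\frac{0.2027}{w^2}-0.0232\le f_I\le\frac1{4w^2}.
\label{fI}
\end{equation}

For $l\ge2$, write the numerator of $F_l$ as $O_l-I_l$, where $O_l$ is the
integral over $r>1$. Let $\re s\ge0$. Equation (\ref{Nl}) and the Dirichlet
principle give $\re N_l(q)\ge2l+1$. The maximum principle gives
$|\varphi_l(r;q)|\le\varphi_l(r;k)\le\min(r^l,r^{-l-1})$. Hence $|O_l|$ is at
most its value at $s=0$, and
\begin{equation}
O_l\big|_{s=0}\le\frac1{2l(l+1)},\qquad
O_2\big|_{s=0}=\frac{1+2k}{4w(3+3k+k^2)}\le\frac3{14w^2}.
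\label{O2}
\end{equation}
If $\varphi$ is replaced by $r$, then $I_l$ becomes
$(4l+6)(r^l,(-\nabla_l^2+q^2)^{-1}r^l)$, where the product and the Dirichlet
resolvent are taken in the ball. This has a positive real part. Since
$|\varphi-r|\le0.1r$, we get $-\re I_l\le0.2/[(2l+3)(2l+5)]$. Therefore
\[
\frac{\mu_l\re(O_l-I_l)}{\re N_l(q)}\le
\begin{cases}0.0965/w^2+0.0015&(l=2)\\
\frac{15}{16}\cdot1.1/(2l+1)^2<0.022&(l\ge3).\end{cases}
\]
Both bounds are less than $f_I=N/\M_c$. So Eq.~(\ref{disp}) has no root with
$\re s\ge0$ for $0<\M\le\M_c$. In particular, $F_2(0)<\frac49F(k)$.

The order of the modes is different at $k=3$. The equality in Eq.~(\ref{O2})
holds for all $k$. Inside the droplet $\varphi_2=(\varphi'-\varphi/r)/a$, and an
integration by parts gives $aI_2=(k^2-3a-a^2)/(2k^2)-7/Y$ at $s=0$. At $k=3$ we
find $O_2=0.020833$, $I_2=0.020095$, $Y=65.688$, $N=6.717$ and $N_2=7.851$. Thus
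$\mu_2\M_cF_2(0)\approx1.18>1$.

\section{Sign of the cubic coefficient}
\label{cubic}

Let $k\le1$. We show that $\Gamma_2$, $K$, $\Gamma_v$ and $\Gamma_0$ are all
positive. Put $\psi=f/\varphi$ and $J=r^2\varphi^2\psi'$. The equation for $f$
gives $J=\int_0^r|W|\varphi^2r^2dr$ inside and $J=\int_r^\infty W\varphi^2r^2dr$
outside. For $r<1$ the ratio $\varphi/r$ increases and lies in $[0.9,1]$, so that
\begin{equation}
0.81\le\frac{70\,\psi'}{3r(7-5r^2)}\le1,\qquad
0\le f_I-\psi\le\frac3{280}(1-r^2)(9-5r^2).
\label{psi}
\end{equation}
For $r>1$, where $T=1+1/(2r^3)$, substitution shows that
\begin{equation}
f=\frac{Te^{-k(r-1)}}{2w}-f_a\varphi,\qquad f_a=\frac3{4w}-f_I,\qquad
\frac{3w-1}{4w}\le wf_a\le0.61+0.09k .
\label{fout}
\end{equation}
The bounds follow from Eq.~(\ref{fI}) and $0.2027/w+0.0668w>0.23$.

{\it The terms $\Gamma_2$ and $K$.} Clearly $\A\varphi<0$ outside. Inside,
$-\A\varphi=\frac32\varphi[r+(1-r^2)a(kr)/r]$ lies between $0$ and $1.8r\varphi$.
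Hence $\chi<0$. We next show that $\A f<0$. Inside, Eq.~(\ref{psi}) gives
\[
\A f=\psi\A\varphi+W\varphi\psi'
\le\tfrac3{280}r\varphi(1-r^2)\left[1.8(9-5r^2)-4.86(7-5r^2)\right]<0 .
\]
Outside, Eq.~(\ref{fout}) gives
\[
-w^2r^3e^{k(r-1)}\A f=\frac{wr^2}2(WT+T^2-W^2+krWT)
-wf_a\left[(2W+T)(1+kr)+k^2r^2W\right].
\]
We replace $wf_a$ by its upper bound and drop $k^2r^2W(rT/2-0.61-0.09k)$, which
is nonnegative because $rT\ge3/2$. What remains is concave in $k$. Its values at
$k=0$ and $k=1$, multiplied by $r^4$, are polynomials in $\zeta=r-1$:
\[
0.21+0.345\zeta+0.27\zeta^2+3.93\zeta^3+\cdots,\qquad
0.15-1.05\zeta^2+9.6\zeta^3+\cdots .
\]
The omitted coefficients are positive, so that both polynomials are positive for
$\zeta\ge0$. Thus $\A f<0$ and $\Gamma_2>0$. Equation (\ref{K}) and Appendix
\ref{higher} give $K>0$.

{\it The term $\Gamma_v$.} We have
$\Gamma_v=\int_0^\infty W_2J\,dr+2(W_2\varphi,-\chi)$. Outside, $\varphi$ and
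hence $J$ decrease with $k$. The value at $k=1$ gives
\[
J\ge\frac{2r^4+4r^3-2r-1}{16r^4}e^{-2(r-1)}\ge\frac18e^{-2(r-1)} .
\]
We use $\E_n(2)=0.36133$, $0.27734$, $0.22266$ and $0.18490$ for $n=1,\dots,4$.
Then $\int_1^\infty W_2J\,dr\ge[\E_2(2)-\E_4(2)]/8>0.0115$. Inside,
$J\le\frac32(r^5/5-r^7/7)$ gives $\int_0^1|W_2|J\,dr<0.0052$.

Write $-\chi=|\chi(1)|\varphi_2+\chi_D$, where $\chi_D\ge0$ vanishes at $r=1$.
The first part contributes positively, since
$(W_2\varphi,\varphi_2)=O_2-I_2\ge3/56-2/63$. Inside, the maximum principle gives
$\chi_D\le1.8(r^2-r^4)/14$, so that $2\int_0^1|W_2|\varphi\chi_Dr^2dr<0.003$.
Hence $\Gamma_v>0.0115-0.0052-0.003>0$.

{\it The term $\Gamma_0$.} Since $W<0$ inside, the inner part is at least
$\int_0^1W^2\varphi^2\psi r^2dr$. By Eq.~(\ref{psi}), this exceeds
$0.046f_I-0.0024$. For the outer part we use $W\varphi-k^2f=-\nabla_1^2f$ and
integrate by parts to obtain
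\begin{equation}
\int_1^\infty\left[Wr^2f'^2+(2+r^{-3})f^2\right]dr-\frac32f_I^2 .
\label{G0}
\end{equation}
With $z=1/r$, Eq.~(\ref{fout}) reads
\[
w\left(e^{k(r-1)}f-f_I\right)=(1-z)\left[f_a(w+z)-\tfrac14(1+z+z^2)\right].
\]
The bracket is concave in $z$ and is at least $3/16$ at $z=0$ and $z=1$. Thus
$f\ge e^{-(r-1)}[f_I+\frac3{32}(1-1/r)]$. With the above values of $\E_n(2)$,
the expression (\ref{G0}) exceeds $-0.28f_I^2+0.052f_I+0.0009$. Altogether
\[
\Gamma_0>-0.28f_I^2+0.098f_I-0.0015 ,
\]
which is positive on the range $0.027\le f_I\le1/4$ given by Eq.~(\ref{fI}).
Therefore $g>0$.

\begin{thebibliography}{99}
\bibitem{Thutupalli} S. Thutupalli, R. Seemann, and S. Herminghaus,
New J. Phys. {\bf 13}, 073021 (2011).
\bibitem{Izri} Z. Izri, M. N. van der Linden, S. Michelin, and O. Dauchot,
Phys. Rev. Lett. {\bf 113}, 248302 (2014).
\bibitem{Review} S. Michelin, Annu. Rev. Fluid Mech. {\bf 55}, 77 (2023).
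\bibitem{Ryazantsev} Yu. S. Ryazantsev, Fluid Dyn. {\bf 20}, 491 (1985).
\bibitem{Rednikov} A. E. Rednikov and Yu. S. Ryazantsev,
J. Appl. Math. Mech. {\bf 53}, 212 (1989).
\bibitem{YNSK} N. Yoshinaga, K. H. Nagai, Y. Sumino, and H. Kitahata,
Phys. Rev. E {\bf 86}, 016108 (2012).
\bibitem{MLB} S. Michelin, E. Lauga, and D. Bartolo,
Phys. Fluids {\bf 25}, 061701 (2013).
\bibitem{Morozov} M. Morozov and S. Michelin, J. Fluid Mech. {\bf 860}, 711 (2019).
\bibitem{Schnitzer} O. Schnitzer, Phys. Rev. Fluids {\bf 8}, 034201 (2023);
arXiv:2205.06136.
\bibitem{YOY} S. Yabunaka, T. Ohta, and N. Yoshinaga,
J. Chem. Phys. {\bf 136}, 074904 (2012); arXiv:1203.0593.
\bibitem{Yoshinaga} N. Yoshinaga, Phys. Rev. E {\bf 89}, 012913 (2014).
\bibitem{YY} S. Yabunaka and N. Yoshinaga, J. Fluid Mech. {\bf 806}, 205 (2016);
arXiv:1604.00593.
\bibitem{Fadda} F. Fadda, G. Gonnella, A. Lamura, and A. Tiribocchi,
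Eur. Phys. J. E {\bf 40}, 112 (2017).
\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations}
(Springer, Berlin, 1981), Chap. 6.
\bibitem{Haragus} M. Haragus and G. Iooss, {\it Local Bifurcations, Center
Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}
(Springer, London, 2011), Chap. 2.
\bibitem{Sternling} C. V. Sternling and L. E. Scriven, AIChE J. {\bf 5}, 514 (1959).
\bibitem{AS} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical
Functions} (Dover, New York, 1972).
\end{thebibliography}

\end{document}
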